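\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\Os}{O^*}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bp}{\noindent{\sc Proof: }}
\newcommand{\ep}{\hfill$\Box$\par\medskip}

\title{Inverse Coefficients of Convex Maps\\ and Truncated Sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Abstract: We prove that, for all large $n$, the modulus of the $n^{\rm th}$ Taylor
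coefficient of the inverse of a normalized convex conformal map is maximized by a
single map, up to rotation. This map takes the disk onto a sector with its tip cut
off, and the maximum is asymptotic to $2^{n+1}/(en^3)$.

\section{Introduction}

Let $\K$ be the class of conformal maps $f(z)=z+a_2z^2+\cdots$ of the unit disk
$\D$ onto convex domains. Near the origin, the inverse of $f$ has an expansion
\[
f^{-1}(w)=w+\sum_{n\ge2}A_nw^n .
\]
The following problem goes back to W.~Kirwan and G.~Schober \cite{KS}. It is listed
as open, for every $n\ge 9$, in D.~Thomas's survey \cite{Th}.

\begin{problem}\label{prob}
Find $M_n:=\max_{f\in\K}|A_n|$, and the functions that attain it.
\end{problem}

The maximum exists because $\K$ is compact, and we call a function that attains it
{\em extremal}. The {\em rotations} $e^{-i\theta}f(e^{i\theta}z)$ of an extremal
function are again extremal. Earlier work is described in Section~\ref{sechist}.

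In this note we solve Problem~\ref{prob} for all sufficiently large $n$. Let
$\gamma$ be Euler's constant, and put
\begin{equation}\label{eqh}
h=\int_0^1(1-\cos2\pi t)\Big(\frac1t+\frac1{t^2}\Big)dt-\pi^2=1.4785\ldots
\end{equation}
Throughout, $\Os(X)$ stands for a quantity of modulus at most $CX(\log n)^C$, for
some constant $C$.

\begin{theorem}\label{thmA}
With $b=\frac{13}2-\gamma+\frac h2=6.6620\ldots$, we have
\begin{equation}\label{eqasym}
M_n=\frac{2^{n+1}}{e\,n^3}\Big(1-\frac{\log n-b}{n}+\Os(n^{-2})\Big).
\end{equation}
\end{theorem}

For $0<\beta<\frac12$ and $0<\alpha<\pi$, define $f_{\beta,\alpha}\in\K$ by
\[
f_{\beta,\alpha}(z)=\int_0^z\frac{dt}{(1-t)^{2-2\beta}\,(1+2t\cos\alpha+t^2)^{\beta}} .
\]
This is the Schwarz--Christoffel map onto a sector of opening $\pi(1-2\beta)$ whose
tip has been cut off by a line perpendicular to its axis.

\begin{theorem}\label{thmB}
There is an $n_0$ with the following property. For each $n\ge n_0$ there are numbers
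\[
\beta_n=\frac1{2n}+\Os(n^{-2}),\qquad \alpha_n=\frac{2\pi}n+\Os(n^{-2}),
\]
such that the extremal functions are exactly the rotations of $f_{\beta_n,\alpha_n}$.
\end{theorem}

So for $n\ge n_0$ the sharp bound $M_n$ is the maximum over $\beta$ and $\alpha$ of
$|A_n(f_{\beta,\alpha})|$, and no map onto a sector is extremal. The margin is small:
a suitable sector attains \eqref{eqasym} with $h$ replaced by $0$. We have not
computed $n_0$, and Problem~\ref{prob} remains open for $9\le n<n_0$.

In Section~\ref{secexp} we expand $A_n$ to second order for maps that are nearly
half-plane maps. In Section~\ref{seccrit} we derive a critical point equation for the
Herglotz measure of an extremal function, and in Section~\ref{secnorm} we use it to
show that the expansion applies to every extremal. The equation then forces the
measure onto an approximate lattice, where what remains is a quadratic energy problem
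whose solution has two atoms. Theorems~\ref{thmA} and~\ref{thmB} are proved in
Sections~\ref{secA} and~\ref{secB}.

\section{History of the problem}\label{sechist}

For the class of all normalized univalent functions, K.~L\"owner \cite{Lo} proved in
1923 that the Koebe function maximizes every $|A_n|$. The natural candidate in $\K$ is
the half-plane map $z/(1-z)$, for which $|A_n|=1$. R.~Libera and E.~Z\l otkiewicz
\cite{LZ} proved that $M_n=1$ for $n\le7$, and J.~Campschroer \cite{Ca} proved that
$M_8=1$. On the other hand, Kirwan and Schober \cite{KS} showed that $M_{10}>1$.

The growth of $M_n$ was studied by J.~Clunie \cite{Cl} and by Campschroer \cite{Ca}.
As far as we know, the order of magnitude $2^nn^{-3}$ is due to them. We have not been
able to consult these two works; we use nothing from them, and we do not claim that
the order is new. We know of no earlier determination of the asymptotic constant, or
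of an extremal function for any $n\ge9$.

Several of our tools are standard. The variation of the Herglotz measure in
Lemma~\ref{lemvar} is classical, and the distortion estimate in the proof of
Lemma~\ref{lemapr} goes back to T.~Gronwall \cite{Gr}. The contour in
Section~\ref{secexp} is that of singularity analysis \cite{FO}. Estimating the
coefficients of an exponential in a weighted convolution algebra, as in
Section~\ref{seccrit}, is in the spirit of J.~Chover, P.~Ney and S.~Wainger \cite{CNW}.

\section{Preliminaries}\label{secpre}

We assume that $n$ is large, and write
\[
N=n-1,\qquad L=\log n .
\]
The letters $c,C$ denote positive constants. These, and all implied constants, are
independent of $n$ and of the function under consideration. The $k^{\rm th}$ Taylor
coefficient of $u$ is written $u_k$ or $[\zeta^k]u$.

By the Herglotz formula (see \cite{Du}), the functions in $\K$ correspond one-to-one
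to the positive measures $\mu$ of mass $2$ on the unit circle $\T$, through
\[
f'(z)=\exp\Big(-\int\log(1-\omega z)\,d\mu(\omega)\Big).
\]
We have $\int\omega\,d\mu=2a_2$, and rotating $f$ rotates $\mu$.

\begin{lemma}\label{lemapr}
Let $f\in\K$ and $m=1-|a_2|$. Then
\[
|A_n|\le C\,2^nn^{-3}(1+nm)\,e^{-cnm}.
\]
\end{lemma}

\bp
We may assume $a_2\ge0$. Put $k=1/f'$. Jensen's inequality for the probability
measure $\mu/2$ gives
\begin{equation}\label{eqjen}
|k(z)|\le\tfrac12\int|1-\omega z|^2d\mu=1+|z|^2-2a_2\Re z=|1-z|^2+2m\Re z .
\end{equation}
On $|z|=t$ this is at most $(1+t)^2-2mt$, so
$|f'|\ge(1+t)^{-2}+2mt(1+t)^{-4}$ there. Let $r=1-1/n$. Integrate along the preimage
of the segment from $0$ to the nearest point of $f(r\T)$. We get
$|f|\ge r/(1+r)+cm$ on $r\T$, and so $|f|^{2-n}\le C2^ne^{-cnm}$ on $r\T$.

If $w=f(z)$, then $(f^{-1})'''(w)\,dw=\frac12(k^2)''\,dz$. Hence
\[
n(n-1)(n-2)A_n=\frac1{4\pi i}\int_{r\T}(k^2)''f^{2-n}\,dz .
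\]
With $q=f''/f'=\int\omega(1-\omega z)^{-1}d\mu$, we have
\[
|(k^2)''|=|k|^2\,|4q^2-2q'|\le10\,|k|^2\int|1-\omega z|^{-2}d\mu .
\]
By \eqref{eqjen}, $|k|^2\le4|k|\le8(|1-\omega z|^2+|1-\omega|^2+m)$ for each
$\omega\in\T$. The mean of $|1-\omega z|^{-2}$ over $r\T$ is at most $n$, and
$\int|1-\omega|^2d\mu=4m$. So the mean of $|(k^2)''|$ over $r\T$ is at most
$C(1+nm)$.
\ep

From now on we use the variable $\la=(1-\omega)/2$, and regard $\mu$ as a measure on
the circle $\Lambda=\{|\la-\frac12|=\frac12\}$. The points of $\Lambda$ are
$\la=1/(1+iy)$ with $y\in\R\cup\{\infty\}$, and
\[
\omega=-e^{-2i\arctan y},\qquad |\la|^2=\Re\la=\frac1{1+y^2},\qquad |1-\la|=|y||\la| .
\]
Put $s_k=\int\la^kd\mu$ and
\[
G(\zeta)=\exp\sum_{k\ge1}\frac{s_k}k\zeta^k,\qquad g(\zeta)=\int_0^\zeta G,\qquad
\Phi(\zeta)=(1-\zeta/2)^{-2},
\]
and define
\begin{equation}\label{eqZ}
Z=Z(\mu)=-\frac{n(n-1)}4\,[\zeta^N]\ \Phi\cdot(\zeta/g)^n .
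\end{equation}

\begin{lemma}\label{lemZ}
We have $\displaystyle A_n=\frac{(-1)^n\,2^{n+1}}{n^2(n-1)}\,Z$.
\end{lemma}

\bp
Let $\zeta=-2z/(1-z)$. Then $1-\omega z=(1-z)(1-\la\zeta)$, so
$f'(z)=(1-z)^{-2}G(\zeta)$ and $f=-g/2$. Also $dz=-\frac12\Phi\,d\zeta$. By Lagrange
inversion, $nA_n$ is the residue of $f^{-n}dz$ at $0$, which is
$(-2)^{n-1}[\zeta^N]\,\Phi\cdot(\zeta/g)^n$.
\ep

Since $Z$ is a polynomial in $s_1,\dots,s_N$, formula \eqref{eqZ} makes sense for any
complex measure of compact support in the plane, and an atom at $0$ has no effect on
it. When $Z(\mu)\ne0$, put
\[
\Theta(\la)=\frac1{nZ(\mu)}\,\frac d{dt}Z(\mu+t\delta_\la)\Big|_{t=0},
\qquad T=\Re\Theta .
\]
Then $\Theta$ is a polynomial in $\la$, and $\Theta(0)=0$.

\begin{lemma}\label{lemvar}
If $\mu$ is extremal, then $T$ attains its maximum over $\Lambda$ at every point of
the support of $\mu$.
\end{lemma}

\bp
Let $\la\in\Lambda$. The derivative of $\log|Z((1-t)\mu+2t\delta_\la)|$ at $t=0^+$ is
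$n(2T(\la)-\int T\,d\mu)$, and it cannot be positive. So $T$ nowhere exceeds its
average with respect to $\mu/2$.
\ep

\section{Maps that are nearly half-plane maps}\label{secexp}

\subsection{An expansion}

If $p$ is a measure in the $x$-plane, we write $Z[p]$ for $Z(\mu)$, where $\mu$ is the
image of $p/n$ under
\[
x\mapsto\la=\frac1{1+ix/n}.
\]
If $p$ is positive, is supported in $\R$ and has mass at most $2n$, we can bring the
mass of $\mu$ up to $2$ with an atom at $\la=0$. Thus $p$ determines a function in
$\K$. Let
\[
E(u)=\int_0^1\frac{e^{tu}-1}t\,dt,\qquad B(d)=(1+id)\big(L+\gamma+E(id)\big),
\]
and put $P=\int dp$, $S=\int e^{-ix}dp$, and
\[
R=\int\Big(4+2P-\frac{P^2}2+3ix-\frac{x^2}2\Big)e^{-ix}dp
-\iint B(x-x')\,e^{-ix}\,dp(x)\,dp(x').
\]

\begin{prop}\label{propexp}
Fix $A\ge1$. For complex measures $p$ of total variation at most $2$, supported in
$\{|\Re x|\le L^A,\ |\Im x|\le1\}$, we have
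\[
Z[p]=e^{-P}\Big(S+\frac Rn\Big)+\Os(n^{-2}),
\]
with constants that depend only on $A$.
\end{prop}

\bp
Write $\la=e^{-\xi/n}$, so that $\xi=ix+x^2/(2n)+\Os(n^{-2})$. Let $\Sigma$ be the
half-strip $\{\Re\tau>-2,\ |\Im\tau|<L^A+1\}$, and let $\Gamma$ be its boundary,
oriented clockwise about $\Sigma$. Each $\xi$ lies in $\Sigma$, at distance at least
$\frac12$ from $\Gamma$. The set
\[
U=\{|\zeta|\le e^{L^2/n}\}\setminus\{e^{\tau/n}:\tau\in\Sigma\}
\]
is starlike about $0$. For $\zeta\in U$ we have $\la\zeta\notin[1,\infty)$ and
$|1-\la\zeta|\ge c/n$. So
\[
\ell(\zeta)=-\int\log(1-\la\zeta)\,dp
\]
is holomorphic and $O(L)$ on $U$, and both $G=e^{\ell/n}$ and $g/\zeta$ are
$1+O(L/n)$ there. As $g'=G$, Cauchy's formula and an integration by parts give
\[
-4Z=\frac n{2\pi i}\int_{\partial U}(\Phi/G)'\,g^{1-n}\,d\zeta .
\]
On the outer arc of $\partial U$ the integrand is $O(n^Ce^{-L^2})$, which is
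negligible. On the rest of $\partial U$ put $\zeta=e^{\tau/n}$. We get
\begin{equation}\label{eqint}
-4Z=\frac1{2\pi i}\int_{\Gamma_0}\Big(\frac{\zeta\Phi'}\Phi-\frac{d\ell}{d\tau}\Big)
\frac{\Phi}{G}\,g^{1-n}\,d\tau+O(n^{-2}),
\end{equation}
where $\Gamma_0=\Gamma\cap\{\Re\tau\le L^2\}$. This contour has length $\Os(1)$, and
on it $\tau=\Os(1)$ and $|e^{-\tau}|\le e^2$.

We now expand the integrand on $\Gamma_0$. Put
\[
X(\tau)=\int\log\frac{\xi-\tau}n\,dp,\qquad
Y(\tau)=\int(\xi-\tau)\log\frac{\xi-\tau}n\,dp .
\]
Since $\la\zeta=e^{(\tau-\xi)/n}$, we have $\ell=-X+\Os(1/n)$ and
\begin{equation}\label{eqfac}
\frac{\zeta\Phi'}\Phi-\frac{d\ell}{d\tau}=2+X'+\frac{4\tau+P/2}n+\Os(n^{-2}).
\end{equation}
Next,
\[
\frac g\zeta=1+\frac1n\int_0^1\ell(t\zeta)\,dt+\frac1{2n^2}\int_0^1\ell(t\zeta)^2dt
+\Os(n^{-3}).
\]
The first integral is $\int\psi(\la\zeta)\,dp$, where
\begin{equation}\label{eqpsi}
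\psi(v)=\sum_{k\ge1}\frac{v^k}{k(k+1)}=1+\frac{1-v}v\log(1-v),
\end{equation}
so it equals $P+Y/n+\Os(n^{-2})$. For $t\le1-L^{A+3}/n$ we have
$\ell(t\zeta)=-P\log(1-t)+\Os(1/(n(1-t)))$, and $\ell(t\zeta)=O(L)$ for all $t$. As
$\int_0^1\log^2(1-t)\,dt=2$, the second integral is $2P^2+\Os(1/n)$. Therefore
\[
(1-n)\log\frac g\zeta=-P+\frac{P-P^2/2-Y}n+\Os(n^{-2}).
\]
Up to errors $\Os(n^{-2})$, we also have $\Phi=4(1+2\tau/n)$, $1/G=1+X/n$ and
$\zeta^{1-n}=e^{-\tau}(1+\tau/n)$. Put
\[
I[a]=\frac1{2\pi i}\int_\Gamma e^{-\tau}a(\tau)\,d\tau .
\]
For the functions that occur below, the part of $\Gamma$ outside $\Gamma_0$ is
negligible, and $I$ vanishes on polynomials. So \eqref{eqint} and \eqref{eqfac} give
\begin{equation}\label{eqI}
-e^PZ=I[X']+\frac1n\,I\Big[(2+X')\Big(3\tau+P-\frac{P^2}2+X-Y\Big)\Big]+\Os(n^{-2}).
\end{equation}

It remains to evaluate these integrals. We have $I[1/(\tau-\xi)]=-e^{-\xi}$,
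$I[a']=I[a]$ and $Y'=-X-P$. With $S_0=\int e^{-\xi}dp$, it follows that
\[
I[X']=I[X]=-S_0,\qquad I[Y]=S_0,\qquad I[\tau X']=-\int\xi e^{-\xi}dp .
\]
For $\xi,\eta\in\Sigma$ we claim that
\[
I\Big[\frac{\log(\eta-\tau)}{\tau-\xi}\Big]=e^{-\xi}\big(\gamma+E(\xi-\eta)\big).
\]
Indeed, both sides have $\eta$-derivative $(e^{-\xi}-e^{-\eta})/(\xi-\eta)$. They agree
at $\eta=\xi$, as one sees by differentiating Hankel's formula
$I[(\xi-\tau)^{-s}]=e^{-\xi}/\Gamma(s)$ at $s=1$ (here $\Gamma(s)$ is the gamma
function). Writing $1+\tau-\eta=(\tau-\xi)+(1+\xi-\eta)$, we obtain
\[
I\Big[\frac{1+\tau-\eta}{\tau-\xi}\log\frac{\eta-\tau}n\Big]
=-e^{-\eta}+(1+\xi-\eta)\big(L+\gamma+E(\xi-\eta)\big)e^{-\xi}.
\]
Integrating this against $dp\,dp$ gives $I[X'(X-Y)]$. So \eqref{eqI} becomes
\begin{multline*}
e^PZ=S_0+\frac1n\Big\{\Big(4+2P-\frac{P^2}2\Big)S_0+3\int\xi e^{-\xi}dp\\
-\iint(1+\xi-\eta)\big(L+\gamma+E(\xi-\eta)\big)e^{-\xi}dp\,dp\Big\}+\Os(n^{-2}).
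\end{multline*}
Finally, $S_0=S-\frac1{2n}\int x^2e^{-ix}dp+\Os(n^{-2})$, and replacing $\xi$ and
$\eta$ by $ix$ and $ix'$ inside the braces changes them by $\Os(1/n)$.
\ep

\subsection{Measures on a lattice}

Define
\[
W(d)=\int_0^1(1-\cos td)\Big(\frac1t+\frac1{t^2}\Big)dt,\qquad
h_k=W(2\pi k)-\pi^2k^2 .
\]
Thus $h_0=0$, and $h_{\pm1}$ is the number $h$ of \eqref{eqh}. An integration by parts
shows that
\begin{equation}\label{eqB}
\Re B(d)=L+\gamma-W(d),\qquad d\in2\pi\Z .
\end{equation}
Suppose $p$ is a finitely supported probability measure on a lattice $x_0+2\pi\Z$.
Then $S=e^{-ix_0}$, and \eqref{eqB} gives
\begin{equation}\label{eqRS}
\Re\frac RS=\frac{11}2-\gamma-L+\E(p),
\end{equation}
where
\[
\E(p)=-\frac12\int x^2dp+\iint W(x-x')\,dp(x)\,dp(x').
\]

\begin{lemma}\label{lemh}
We have $h>0$, and $h_k\le-1$ for $|k|\ge2$.
\end{lemma}

\bp
Recall that $\int_0^\infty(1-\cos2\pi kt)\,t^{-2}dt=\pi^2|k|$. For $k=1$ this gives
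\[
h=\int_0^1(1-\cos2\pi t)\Big(\frac1t-\sum_{j\ge1}\frac1{(j+t)^2}\Big)dt>0 .
\]
Since $1-\cos v\le|v|$, it also gives $h_k\le2\pi|k|+\pi^2|k|-\pi^2k^2$.
\ep

\begin{lemma}\label{lemE}
Let $p$ be a finitely supported probability measure with mass $p_k$ at $x_0+2\pi k$.
Let $\bar x$ be its mean, and $\varrho=\sum(-1)^kp_k$. Then
\[
\E(p)\le\frac h2-\frac{\bar x^2}2-\frac{h\varrho^2}2-\sum_{|j-k|\ge2}p_jp_k .
\]
Moreover $\E(p)=h/2$ for $p=\frac12(\delta_\pi+\delta_{-\pi})$.
\end{lemma}

\bp
We have $\frac12\int x^2dp=\frac12\bar x^2+\pi^2\sum p_jp_k(j-k)^2$, so
\[
\E(p)=-\frac{\bar x^2}2+\sum_{j,k}p_jp_k\,h_{j-k}.
\]
The sum of $p_jp_k$ over $|j-k|=1$ is at most the sum over odd $j-k$, which is
$(1-\varrho^2)/2$. Now use Lemma~\ref{lemh}.
\ep

Applying Proposition~\ref{propexp} and \eqref{eqRS} to
$\frac12(\delta_\pi+\delta_{-\pi})$ gives the following bound.

\begin{cor}\label{corlow}
If $\mu$ is extremal, then
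\[
\log|Z|\ge-1+\frac1n\Big(\frac{11}2-\gamma-L+\frac h2\Big)-\Os(n^{-2}).
\]
\end{cor}

The sector mentioned in the introduction corresponds to $p=\delta_0$, for which
$\E=0$.

\section{The Critical Point Equation}\label{seccrit}

With $\psi$ as in \eqref{eqpsi}, define for $\la=1/(1+iy)\in\Lambda$
\[
\kappa(\la)=\Re\psi(\la)=1-|y|\operatorname{arccot}|y|,\qquad
\rho(\la)=\min(1,\sqrt n\,|y|).
\]
For $|\la|\le1$ put $\chi(\la)=|1-\la|\,|\la|^{n/5}$.

\begin{lemma}\label{lemel}
On $\Lambda$ we have $c|\la|^2\le\kappa\le C|\la|^2$, and
\[
\chi\le C|\la|^2\frac{\rho}{\sqrt n},\qquad
\kappa-|\la|^N\ge|\la|^2\Big(c\rho^2-C\frac\rho{\sqrt n}\Big).
\]
\end{lemma}

\bp
The function $(1+y^2)\kappa$ is positive and continuous, and tends to $1/3$ at
infinity. This gives the first claim. The second holds because
$\chi=|\la|^2|y|(1+y^2)^{-(n-5)/10}$.

For the third, if $|y|\le n^{-1/2}$, use $\kappa\ge1-\frac\pi2|y|$ and
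$|\la|^N\le1-cny^2$. If $n^{-1/2}\le|y|\le\frac1{10}$, then $\kappa>0.8$ and
$|\la|^N\le e^{-1/2}+o(1)<0.7$. If $|y|\ge\frac1{10}$, then $|\la|^N=o(1)|\la|^2$.
\ep

For the rest of this section, $\mu$ is extremal, and is rotated so that $a_2\ge0$.
Then $s_1=1-a_2=m$ is real, so $m=\int|\la|^2d\mu$, and $|s_k|\le m$ for all $k\ge1$.
Comparing Lemma~\ref{lemapr} with Lemma~\ref{lemZ} and Corollary~\ref{corlow}, we see
that
\begin{equation}\label{eqm}
m=\int|\la|^2d\mu=O(1/n).
\end{equation}
Put
\[
\nu=n\mu,\qquad\sigma_k=ns_k,\qquad Q=\int\kappa\,d\nu,\qquad D=\int\chi\,d\nu .
\]
By \eqref{eqm} and Lemma~\ref{lemel}, both $\sigma_k$ and $Q$ are $O(1)$.

For power series we use the complete norm $\|u\|=\sup_k(k+1)^2|u_k|$, which satisfies
$\|uv\|\le C\|u\|\|v\|$ and $|u(1)|\le C\|u\|$. The series $G-1-\sum s_k\zeta^k/k$ is
majorized term by term by $(1-\zeta)^{-m}-1+m\log(1-\zeta)$, whose $k^{\rm th}$
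coefficient is $\frac mk\big(\prod_{j<k}(1+\frac mj)-1\big)$. Hence
\begin{equation}\label{eqG}
G_k=\frac{s_k}k+\Os\Big(\frac1{n^2k}\Big),\qquad1\le k\le n .
\end{equation}
Let $1+v$ be the Taylor polynomial of $g/\zeta$ of degree $n$, and put
\[
u=n\log(1+v),\qquad H=\Phi e^{-u}.
\]
By \eqref{eqG}, $\|v\|=O(1/n)$, so $\|u-nv\|=O(1/n)$. Thus
\begin{equation}\label{equ}
\Big\|u-\sum_{k=1}^n\frac{\sigma_k\zeta^k}{k(k+1)}\Big\|=\Os(1/n).
\end{equation}
It follows that $\|H\|=O(1)$, that $u(1)=\int\psi\,d\nu+\Os(1/n)$, and that
\begin{equation}\label{eqH1}
|H(1)|=4e^{-Q}\big(1+\Os(1/n)\big),\qquad Z=-\tfrac14N(N+1)H_N .
\end{equation}

\begin{lemma}\label{lemjump}
Let $N/2\le M\le N$. For $|\la|\le1$,
\begin{equation}\label{eqsum}
\sum_{j\le M/2}H_j\la^{M-j}=H(1)\la^M+\Os\big(\chi(\la)+|\la|^M/n\big).
\end{equation}
Furthermore,
\begin{equation}\label{eqHM}
M(M+1)H_M=-H(1)\,\sigma_M+\Os(D+1/n).
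\end{equation}
\end{lemma}

\bp
For $j\le M/2$ we have $|\la^{M-j}-\la^M|\le j\chi(\la)$. Also
$\sum_{j\le n}j|H_j|=O(L)$ and $\sum_{j>M/2}|H_j|=O(1/n)$. This proves \eqref{eqsum}.

Comparing coefficients in $\zeta H'=(\zeta\Phi'/\Phi-\zeta u')H$ gives
\[
MH_M=\sum_{k=1}^M(2^{1-k}-ku_k)H_{M-k}.
\]
The terms with $k<M/2$ contribute $O(L/n^2)$. If $k=M-j$ with $j\le M/2$, then by
\eqref{equ},
\[
2^{1-k}-ku_k=-\frac{\sigma_{M-j}}{M+1}+\Os\Big(\frac{j+1}{n^2}\Big).
\]
So $M(M+1)H_M=-\sum_{j\le M/2}H_j\sigma_{M-j}+\Os(1/n)$. Now integrate \eqref{eqsum}
against $\nu$, using $\int|\la|^Md\nu=O(1)$.
\ep

\begin{lemma}\label{lemconc}
We have $D=\Os(1/n)$, $Q=1+o(1)$ and $|\sigma_N|=1+o(1)$.
\end{lemma}

\bp
Let $\Delta=\int|\la|^2\rho^2d\nu$. By Lemma~\ref{lemel}, \eqref{eqm} and the
Cauchy--Schwarz inequality,
\[
D\le C\sqrt{\Delta/n},\qquad
|\sigma_N|\le\int|\la|^Nd\nu\le Q-c\Delta+C\sqrt{\Delta/n}.
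\]
By \eqref{eqH1} and \eqref{eqHM}, $|Z|=e^{-Q}|\sigma_N|+\Os(D+1/n)$. With
Corollary~\ref{corlow}, this gives
\[
\frac1e\le Qe^{-Q}-c\Delta+\Os\big(\sqrt{\Delta/n}+1/n\big).
\]
Since $Qe^{-Q}\le1/e$, we get $\Delta=\Os(1/n)$, and so $D=\Os(1/n)$. It follows that
$Qe^{-Q}$ and $|Z|$ are both $1/e+o(1)$, which gives the other two claims.
\ep

\begin{theorem}\label{thmcrit}
Uniformly for $|\la|\le1$,
\[
\Theta(\la)=\frac{\la^N}{\sigma_N}-\psi(\la)+\Os\big(\chi(\la)+1/n\big).
\]
\end{theorem}

\bp
When $t\delta_\la$ is added to $\mu$, the derivative of $g$ at $t=0$ is
\[
\dot g(\zeta)=-\int_0^\zeta G(s)\log(1-\la s)\,ds .
\]
So $\Theta(\la)=-[\zeta^N](H\dot g/g)\big/H_N$. By \eqref{eqG}, the $k^{\rm th}$
coefficient of $\dot g/\zeta$ is $\la^k/(k(k+1))+\Os(1/(nk^2))$ for $1\le k\le n$. As
$\|v\|=O(1/n)$, the series $\dot g/g$ agrees up to degree $n$ with the sum of
$\psi(\la\zeta)$ and a series of norm $\Os(1/n)$. Therefore
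\begin{equation}\label{eqconv}
[\zeta^N](H\dot g/g)=\sum_{k=1}^NH_{N-k}\frac{\la^k}{k(k+1)}+\Os(n^{-3}).
\end{equation}

For $k=N-j\ge N/2$ we have $1/(k(k+1))=(1+O(j/n))/(N(N+1))$. By \eqref{eqsum}, these
terms contribute
\[
\frac{H(1)\la^N+\Os(\chi(\la)+1/n)}{N(N+1)}.
\]
For $k<N/2$ we have $|\sigma_{N-k}-\sigma_N|\le kD$, so \eqref{eqHM} and
Lemma~\ref{lemconc} give $H_{N-k}=H_N(1+\Os(k/n))$. These terms therefore contribute
$H_N(\psi(\la)+\Os(1/n))$. To finish, divide \eqref{eqconv} by $-H_N$, and use
$N(N+1)H_N=-H(1)\sigma_N(1+\Os(1/n))$.
\ep

\section{Normalization}\label{secnorm}

\begin{prop}\label{propnorm}
There is a constant $A\ge1$ with the following property. Every extremal function has a
rotation whose measure consists of an atom at $\la=0$ and the image of $p/n$ under
$x\mapsto1/(1+ix/n)$, where $p$ is a positive measure on $[-L^A,L^A]$ of mass
$P=1+o(1)$.
\end{prop}

\bp
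Start with the rotation used in Section~\ref{seccrit}. By \eqref{eqm}, the support of
$\mu$ contains a point with $|\la|\le\frac12$. At that point $T\le\Os(1/n)$, by
Theorem~\ref{thmcrit}. Since $T(0)=0$, Lemma~\ref{lemvar} shows that
\[
0\le\max_\Lambda T=\Os(1/n).
\]
There is a point of $\Lambda$ with $|y|\le4/n$ at which $\la^N/\sigma_N>0$. There
$T=1/|\sigma_N|-1+\Os(1/n)$, so $1/|\sigma_N|\le1+\Os(1/n)$. By
Theorem~\ref{thmcrit} and Lemma~\ref{lemel}, on all of $\Lambda$ we now have
\[
T\le-c|\la|^2\rho^2+\Os\Big(|\la|^2\frac\rho{\sqrt n}+\frac1n\Big)
\le-\frac c2|\la|^2\rho^2+\Os(1/n).
\]
As $T\ge0$ on the support of $\mu$, each point of the support satisfies either
$|y|=\Os(1/n)$ or $|\la|^2=\Os(1/n)$. By \eqref{eqm}, the points of the first kind
carry mass $O(1/n)$.

On the disk $|\la|\le\frac12$, the function $\Theta+\psi$ is holomorphic and uniformly
$o(1)$, so its derivatives are $o(1)$ on $|\la|\le\frac14$. If
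$\la=(1-e^{i\theta})/2$, then $\kappa=\theta^2/12+O(\theta^4)$. Hence $T$ is a strictly
concave function of $\theta$ on a fixed interval around $0$. By Lemma~\ref{lemvar},
the support has just one point $\la_0=(1-e^{i\theta_0})/2$ of the second kind, and its
mass is $2-O(1/n)$. Since $s_1$ is real, $\Im\la_0=O(1/n)$, and so $\theta_0=O(1/n)$.

The atom $\la_0$ contributes $O(1/n)$ to $Q$, and $\kappa=1+o(1)$ on the rest of the
support. By Lemma~\ref{lemconc}, the rest has $\nu$-mass $1+o(1)$. Now rotate through
$-\theta_0$. This moves $\la_0$ to $0$, and the other points still satisfy
$|y|=\Os(1/n)$.
\ep

\section{The proof of Theorem~\ref{thmA}}\label{secA}

Take an extremal function, normalized as in Proposition~\ref{propnorm}. We now regard
$\Theta$ and $T$ as functions of $x$, so that
\[
\Theta(x)=\frac d{dt}\log Z[p+t\delta_x]\Big|_{t=0}.
\]
Since $\la=0$ is in the support of $\mu$, Lemma~\ref{lemvar} says that
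\begin{equation}\label{eqEL}
T\le0\ \text{ on }\R,\qquad T=0\ \text{ on the support of }p .
\end{equation}
By Proposition~\ref{propexp} and Corollary~\ref{corlow}, $|S|\ge1-o(1)$. Apply
Proposition~\ref{propexp}, with $A+1$ in place of $A$, to $p+t\delta_x$ for complex
$t$ with $|t|\le\frac12$. By Cauchy's estimate in $t$, for $|\Re x|\le L^{A+1}$ and
$|\Im x|\le1$ we have
\begin{equation}\label{eqTheta}
\Theta(x)=-1+\frac{e^{-ix}}S+\frac1n\Big(\frac{\dot R(x)}S-\frac{e^{-ix}R}{S^2}\Big)
+\Os(n^{-2}),
\end{equation}
where $\dot R(x)=\Os(1)$ is the derivative of $R(p+t\delta_x)$ at $t=0$.

Write $S=|S|e^{-ix_0}$. By \eqref{eqTheta} and Cauchy's estimates in $x$, for real $x$
with $|x|\le L^A+2$ we have
\[
T(x)=-1+\frac{\cos(x-x_0)}{|S|}+\Os(1/n),
\]
and this may be differentiated twice. At a point of the support of $p$, both $T$ and
$T'$ vanish, by \eqref{eqEL}. So the point is within $\Os(1/n)$ of the lattice
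$x_0+2\pi\Z$, and $|S|=1+\Os(1/n)$. Moreover $T$ is strictly concave within distance
$1$ of each lattice point, so at most one point of the support lies there. Since
$|S|=\int\cos(x-x_0)\,dp$, we get
\begin{equation}\label{eqP}
|S|=P+\Os(n^{-2}),\qquad P=1+\Os(1/n).
\end{equation}

Let $\tilde p$ be the probability measure obtained from $p/P$ by moving each atom to
the nearest lattice point. Passing from $p$ to $\tilde p$ changes $R/S$ by $\Os(1/n)$,
and $-P+\log|S|=-1+\Os(n^{-2})$ by \eqref{eqP}. So Proposition~\ref{propexp} and
\eqref{eqRS} give
\[
\log|Z|=-1+\frac1n\Big(\frac{11}2-\gamma-L+\E(\tilde p)\Big)+\Os(n^{-2}).
\]
By Lemma~\ref{lemE} and Corollary~\ref{corlow},
\begin{equation}\label{eqEp}
\E(\tilde p)=\frac h2+\Os(1/n).
\end{equation}
Together with Lemma~\ref{lemZ}, this proves \eqref{eqasym}.
\ep

\section{The proof of Theorem~\ref{thmB}}\label{secB}

We keep the notation of Section~\ref{secA}.

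\begin{lemma}\label{lemtwo}
The measure $p$ has exactly two atoms. They lie at $\pm\pi+\Os(n^{-1/2})$, their
distance apart is $2\pi+\Os(1/n)$, and each has mass $\frac12+\Os(n^{-1/2})$.
\end{lemma}

\bp
Let $p_k$ be the masses of $\tilde p$. By \eqref{eqEp} and Lemma~\ref{lemE}, its mean
$\bar x$ and the alternating sum $\varrho$ are $\Os(n^{-1/2})$, and
\begin{equation}\label{eqfar}
\sum_{|j-k|\ge2}p_jp_k=\Os(1/n).
\end{equation}
Let $p_j$ be the largest mass. There are $\Os(1)$ atoms, so $1/p_j=\Os(1)$. By
\eqref{eqfar}, the total mass at indices other than $j-1,j,j+1$ is $\Os(1/n)$. The
bound on $\varrho$ then shows that $p_j$ and $p_{j-1}+p_{j+1}$ are both
$\frac12+\Os(n^{-1/2})$. By \eqref{eqfar} again, one of $p_{j-1},p_{j+1}$ is
$\Os(1/n)$. So two adjacent lattice points each carry mass $\frac12+\Os(n^{-1/2})$.
The bound on $\bar x$ puts them at $\pm\pi+\Os(n^{-1/2})$.

To exclude further atoms, we use the term of order $1/n$ in \eqref{eqTheta}. We have
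\begin{multline*}
\dot R(x)=\Big(4+2P-\frac{P^2}2+3ix-\frac{x^2}2\Big)e^{-ix}+(2-P)S\\
-\int\big(B(x-x')e^{-ix}+B(x'-x)e^{-ix'}\big)\,dp(x').
\end{multline*}
Let $x$ be an atom of $p$, and $\tilde x$ the nearest lattice point. Then
$\Re(e^{-ix}/S)=1/|S|+\Os(n^{-2})$ and $e^{-ix}=e^{-ix_0}+\Os(1/n)$. So
\eqref{eqTheta} and \eqref{eqB} give
\[
T(x)=C_0+\frac{V(\tilde x)}n+\Os(n^{-2}),\qquad
V(\tilde x)=-\frac{\tilde x^2}2+2\int W(\tilde x-x')\,d\tilde p(x'),
\]
where $C_0$ does not depend on the atom. By \eqref{eqEL}, $V$ takes the same value at
all atoms of $\tilde p$, up to $\Os(1/n)$.

Now $\tilde x=(2k+1)\pi+\Os(n^{-1/2})$ for some integer $k$. By the first paragraph,
\begin{align*}
V(\tilde x)&=-\frac{\pi^2(2k+1)^2}2+W(2\pi k)+W(2\pi(k+1))+\Os(n^{-1/2})\\
&=\frac{\pi^2}2+h_k+h_{k+1}+\Os(n^{-1/2}).
\end{align*}
For the two large atoms, $k=0$ or $k=-1$, and $h_k+h_{k+1}=h$. For every other $k$,
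Lemma~\ref{lemh} gives $h_k+h_{k+1}\le h-1$. So there are no other atoms.
\ep

By Lemma~\ref{lemtwo} and \eqref{eqP}, we can write
\[
p=\frac{P+q}2\,\delta_{a+\pi+\ve}+\frac{P-q}2\,\delta_{a-\pi-\ve},
\]
where $P-1$ and $\ve$ are $\Os(1/n)$, and $q$ and $a$ are $\Os(n^{-1/2})$. In
particular, $(P,\ve,q,a)$ lies in the box
\[
\mathcal B=\big\{|P-1|,\,|\ve|\le n^{-2/3};\quad|q|,\,|a|\le n^{-1/3}\big\}.
\]

\begin{lemma}\label{lemconcave}
The function $\log|Z[p]|$ is strictly concave on $\mathcal B$.
\end{lemma}

\bp
Here $S=-e^{-ia}(P\cos\ve-iq\sin\ve)$. Proposition~\ref{propexp} holds for all complex
values of the four parameters in a fixed neighborhood of $(1,0,0,0)$, on which $|S|$
is bounded below and $R=O(L)$. By Cauchy's estimates,
\[
\log|Z|=F_0+\frac1nF_1+\Os(n^{-2})
\]
on $\mathcal B$, together with first and second derivatives, where
\[
F_0=-P+\tfrac12\log(P^2\cos^2\ve+q^2\sin^2\ve),\qquad F_1=\Re(R/S).
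\]
The derivatives of $F_1$ of order at most three are $O(L)$.

On $\mathcal B$, the Hessian of $F_0$ in $(P,\ve)$ is $-\mathrm{Id}+o(1)$. Its Hessian
in $(q,a)$ is $O(\ve^2)=O(n^{-4/3})$, and the mixed block is $O(|\ve|)=O(n^{-2/3})$.
When $P=1$ and $\ve=0$, formula \eqref{eqRS} and the identity $W(2\pi)=\pi^2+h$ give
\[
F_1=\text{constant}-\tfrac12\big((a+\pi q)^2+hq^2\big).
\]
So throughout $\mathcal B$, the Hessian of $F_1$ in $(q,a)$ is within $O(Ln^{-2/3})$
of the Hessian of this quadratic form.

It follows that in the variables $(P,\ve,q/\sqrt n,a/\sqrt n)$, the Hessian of
$\log|Z|$ converges, uniformly on $\mathcal B$, to
\[
-\begin{bmatrix}1&0&0&0\\0&1&0&0\\0&0&\pi^2+h&\pi\\0&0&\pi&1\end{bmatrix}.
\]
This matrix is negative definite because $h>0$.
\ep

Every point of $\mathcal B$ corresponds to a function in $\K$, and every extremal
function has a rotation that corresponds to a point of $\mathcal B$. By
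Lemma~\ref{lemconcave}, $|Z|$ has only one maximum point on $\mathcal B$. So the
extremal function is unique up to rotation.

Replacing $f(z)$ by $\overline{f(\bar z)}$ preserves $|A_n|$, and sends
$(P,\ve,q,a)$ to $(P,\ve,-q,-a)$. By uniqueness, $q=a=0$. In the variable $\omega$,
the measure $\mu$ therefore has mass $2-2\beta_n$ at $1$, and mass $\beta_n$ at each
of the points $-e^{\pm i\alpha_n}$, where
\[
\beta_n=\frac P{2n}=\frac1{2n}+\Os(n^{-2}),\qquad
\alpha_n=2\arctan\frac{\pi+\ve}n=\frac{2\pi}n+\Os(n^{-2}).
\]
This is the measure of $f_{\beta_n,\alpha_n}$.
\ep

\end{document}
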